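\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hH}{\mathscr{H}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\urad}{urad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Projective representations of current superalgebras]
{Square-zero brackets and projective unitary representations
of current superalgebras}
\author{Claude}
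\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeb and Yousofzadeh showed that, for a compact simple Lie superalgebra
$\fk$ with $\fk_1\neq\{0\}$ and a Gra\ss{}mann algebra $\Lam_s(\R)$, all
projective unitary representations of $\Lam_s(\R)\ot\fk$ come from $\fk$.
Their proof determines the $2$-cocycles and then runs through the
classification of the algebras $\fk$. In this paper we derive the theorem
in a few lines from the identity $[y,[y,y]]=0$ for odd $y$. The argument
needs no cocycles, invariant forms, classification or compactness.
We also recover their formula for the unitary radical and their reduction
to Clifford--Lie superalgebras for $\fk_1=\{0\}$, and we give a direct
proof of their description of the $2$-cocycles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a unitary representation $\chi$ of a real Lie superalgebra
$\g=\g_0\oplus\g_1$, an odd element $x$ acts by a multiple of a symmetric
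operator, and $2\chi(x)^2=\chi([x,x])$. Hence $[x,x]=0$ forces $\chi(x)=0$,
and this often confines all unitary representations to a small quotient
of $\g$. For projective representations one has to work in a central
extension $\hg$ instead. The difficulty is that an odd element with square
zero in $\g$ may have a non-zero central square in $\hg$.

Both phenomena occur for the \emph{current superalgebras} $\g=A\ot\fk$,
where $\fk$ is a Lie superalgebra and $A$ is a unital supercommutative
associative superalgebra, such as the Gra\ss{}mann algebra $\Lam_s(\R)$.
All elements $a\ot x$ with $a\in A_1$ and $x\in\fk_0$ have square zero.
Neeb and Salmasian use this in \cite[Thm.~6.3.1]{NS} to exclude
Gra\ss{}mann factors from semisimple Lie superalgebras with faithful unitary
representations. On the other hand, for a compact simple Lie algebra $\fk$,
a one-dimensional central extension of $\Lam_1(\R)\ot\fk$ does have a
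faithful unitary representation \cite{AN}.

In \cite{NY}, Neeb and Yousofzadeh prove that this cannot happen for a
compact simple Lie superalgebra $\fk$ with $\fk_1\ne\{0\}$: every unitary
representation of a central extension of $\Lam_s(\R)\ot\fk$ factors through
a central extension of $\fk$ \cite[Thms.~4.9, 4.10]{NY}.\footnote{Numbers and
comparisons refer to the arXiv version of July 2017. See also \cite{NY2}.}
Their proof, the only one known to us, has two parts. First they describe
all $2$-cocycles of $A\ot\fk$, relying on super versions of results of Neeb
and Wagemann \cite{NW}. Then they take from Azam and Neeb \cite{AN} the four
families $\mathfrak{su}(n|m;\C)$, $\mathfrak{psu}(n|n;\C)$,
$\mathfrak{pq}(n)$ and $\mathfrak{c}(n)$ of compact simple Lie superalgebras
and treat them one at a time. This requires their invariant forms and outer
derivations, the irreducibility of their odd parts, and some explicit
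matrices.

In this paper we replace both parts by one observation
(Lemma~\ref{key}): \emph{if an odd bracket $w=[u,v]$ commutes with $u$ and
$v$, then it lifts to an element of square zero in every central extension.}
For $a\in A_1$ and $y\in\fk_1$, this applies to
\[ w=[a\ot y,1\ot y]=a\ot[y,y] \]
because $[y,[y,y]]=0$. If $\fk$ is simple and $\fk_1\neq\{0\}$, these
elements generate the ideal $A_1A\ot\fk$. For $A=\Lam_s(\R)$, this is the
kernel of the projection onto $\fk$, and the factorization follows. This is
the whole proof of our main result, Theorem~\ref{main}. It holds for every
$A$, and $\fk$ need be neither compact nor finite dimensional. The precise
formula of \cite{NY} for the unitary radical is deduced in
Theorem~\ref{radical}.

The other two principal results of \cite{NY} also have short proofs.
For $\fk_1=\{0\}$, the same observation, applied to $[a\ot x,bc\ot y]$ with
$a,b,c$ odd, gives the reduction to the semidirect products studied in
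\cite{CCTV} (Theorem~\ref{even}). The description of the $2$-cocycles
(Theorem~\ref{cocycles}) is obtained by inserting the unit of $A$ into the
cocycle identity, without recourse to \cite{NW}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the
definitions and the observation above. Section~\ref{sec:ext} deals with
cocycles and splittings of central extensions. In Section~\ref{sec:rep} we
turn to unitary representations, first for $\fk_1=\{0\}$ and then for
$\fk_1\neq\{0\}$. Theorem~\ref{main} depends only on
Section~\ref{sec:prelim} and can be read directly after it.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and prove the two lemmas on which the main
theorem rests.

The ground field is $\R$, except in Section~\ref{sec:ext}. Ideals are
graded, homomorphisms are even, and elements whose parity $|x|$ occurs in a
formula are homogeneous. A Lie superalgebra $\g$ is \emph{perfect} if
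$\g=[\g,\g]$. Simple Lie superalgebras are non-abelian, hence perfect.
We write the Jacobi identity as
\begin{equation}\label{jacobi}
[[x,y],z]=[x,[y,z]]-(-1)^{|x||y|}[y,[x,z]].
\end{equation}
For odd $x=y=z$ it reads $-[y,[y,y]]=2[y,[y,y]]$, so that
\begin{equation}\label{cube}
[y,[y,y]]=0\quad\text{for all odd }y.
\end{equation}

Throughout, $A$ is a unital supercommutative associative superalgebra, and
$A^+:=A_1A$ is the ideal generated by its odd part. For a Lie superalgebra
$\fk$, the bracket of $A\ot\fk$ is
\[ [a\ot x,b\ot y]=(-1)^{|x||b|}\,ab\ot[x,y]. \]
The Gra\ss{}mann algebra on $s$ generators is denoted by
$\Lam_s=\Lam_s(\R)=\bigoplus_m\Lam_s^m$. We put
$\Lam_s^{\geq k}:=\bigoplus_{m\geq k}\Lam_s^m$, so that
$\Lam_s^+=\Lam_s^{\geq1}$ and $\Lam_s/\Lam_s^+\cong\R$.

\begin{deft}
(i) A \emph{unitary representation} of $\g$ on a pre-Hilbert superspace
$\hH$ is a homomorphism of real Lie superalgebras
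$\chi\colon\g\to\End(\hH)$ with
\[ \langle\chi(x)\zeta,\zeta'\rangle
 =\langle\zeta,-i^{|x|}\chi(x)\zeta'\rangle
 \quad\text{for }x\in\g,\ \zeta,\zeta'\in\hH. \]

(ii) A \emph{central extension} of $\g$ is a surjective homomorphism
$q\colon\hg\to\g$ whose kernel $M$ is central. A \emph{projective unitary
representation} of $\g$ is a unitary representation of a central extension
in which $M$ acts by scalars.
\end{deft}

\begin{deft}
(i) We write $\fr(\g)$ for the ideal of $\g$ generated by all $x\in\g_1$
with $[x,x]=0$.

(ii) For finite dimensional $\g$, let $\mathscr{C}\sub\g_0$ be the smallest
closed convex cone containing the squares $[x,x]$ of odd elements, and let
$\mathfrak{E}:=\mathscr{C}\cap-\mathscr{C}$. Following \cite{NY}, the
\emph{unitary radical} $\urad(\g)$ is the ideal generated by
$\mathfrak{E}\cup\{x\in\g_1\colon[x,x]\in\mathfrak{E}\}$.
As $0\in\mathfrak{E}$, we have $\fr(\g)\sub\urad(\g)$.
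\end{deft}

The first lemma is well known (cf.\ \cite{NS}, \cite[Lem.~2.7]{NY}).

\begin{lem}\label{kernel}
Every unitary representation $\chi$ of $\g$ vanishes on $\fr(\g)$.
\end{lem}

\begin{proof}
If $x$ is odd and $[x,x]=0$, then $\chi(x)^2=0$. Hence
$\|\chi(x)\zeta\|^2=\langle\zeta,-i\chi(x)^2\zeta\rangle=0$ for all $\zeta$,
and $x$ lies in the ideal $\ker\chi$.
\end{proof}

\begin{lem}\label{key}
Let $q\colon\hg\to\g$ be a central extension. If $u,v\in\g$ are homogeneous,
$w:=[u,v]$ is odd and $[u,w]=[v,w]=0$, then $w\in q(\fr(\hg))$.
\end{lem}

\begin{proof}
Lift $u,v$ to elements $\hat u,\hat v$ of the same parities. Then
$\hat w:=[\hat u,\hat v]$ is an odd lift of $w$. The elements
$[\hat u,\hat w]$ and $[\hat v,\hat w]$ lie in $\ker q$, so they are central.
By \eqref{jacobi},
\[ [\hat w,\hat w]
 =[\hat u,[\hat v,\hat w]]-(-1)^{|u||v|}[\hat v,[\hat u,\hat w]]=0.
 \qedhere \]
\end{proof}

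\section{Central extensions of current superalgebras}\label{sec:ext}

In this section $\F$ is a field of characteristic zero, $\fk$ is a finite
dimensional perfect Lie superalgebra over $\F$, and $\g=A\ot\fk$. We first
describe the $2$-cocycles of $\g$. Then we single out the splittings
$\hg=\g\oplus M$ to which the explicit formulas in Theorems~\ref{even}
and~\ref{radical} refer.

\subsection{The structure of $2$-cocycles}

A \emph{$2$-cocycle} of a Lie superalgebra with values in a superspace $M$
is a bilinear map $\omega$, not necessarily even, with
\begin{align}
\omega(x,y)&=-(-1)^{|x||y|}\omega(y,x),\label{skew}\\
\omega([x,y],z)&=\omega(x,[y,z])-(-1)^{|x||y|}\omega(y,[x,z]).\label{closed}
\end{align}
The \emph{coboundaries} are the maps $h([\cdot,\cdot])$ with $h$ linear, and
$H^2(\fk)$ is the space of $\F$-valued $2$-cocycles of $\fk$ modulo
coboundaries. A bilinear map $\beta$ is \emph{invariant} if
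$\beta([x,y],z)=\beta(x,[y,z])$, and \emph{supersymmetric} if
$\beta(x,y)=(-1)^{|x||y|}\beta(y,x)$. The following notions are those
of \cite[\S3]{NY}.

\begin{deft}
Let $\kappa$ be a nondegenerate homogeneous invariant supersymmetric
bilinear form on $\fk$, and put $\kappa_T(x,y):=\kappa(Tx,y)$ for
$T\in\End(\fk)$.

(i) A linear map $D\colon\fk\to\fk$ is a \emph{derivation} if
$D[x,y]=[Dx,y]-(-1)^{|x||y|}[Dy,x]$. As $\kappa$ is invariant and
nondegenerate, this is equivalent to \eqref{closed} for $\kappa_D$. The form
$\kappa$ is \emph{derivation invariant} if $\kappa_D$ satisfies \eqref{skew}
for every derivation $D$.

(ii) A bilinear map $F\colon A\times A\to M$ is a \emph{Hochschild map} if
\[ F(a,b)=-(-1)^{|a||b|}F(b,a),\qquad
   F(ab,c)=F(a,bc)+(-1)^{|a||b|}F(b,ac). \]
Taking $a=b=1$ in the second identity gives $F(1,c)=0$, so also $F(c,1)=0$.

(iii) For a linear map $f\colon A\to M$ and a Hochschild map $F$, we set
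\begin{align*}
\eta_{f,D}(a\ot x,b\ot y)&:=(-1)^{|x||b|}f(ab)\,\kappa_D(x,y),\\
\xi_{F,S}(a\ot x,b\ot y)&:=(-1)^{|x||b|}F(a,b)\,\kappa_S(x,y).
\end{align*}
\end{deft}

We say that a $2$-cocycle of $\g$ is in \emph{normal form} if it equals
\begin{equation}\label{normal}
\sum_{i=1}^t\eta_{f_i,D_i}+\sum_{j=1}^m\xi_{F_j,S_j},
\end{equation}
where the $\kappa_{D_i}$ are $2$-cocycles with linearly independent classes
in $H^2(\fk)$ and the $\kappa_{S_j}$ are invariant and supersymmetric.

The next theorem is \cite[Thm.~3.16]{NY}; for Lie algebras it goes back to
\cite{NW}. The maps $\omega_{a,b}$ and the computations in Step~3 are taken
from \cite[Lem.~3.13]{NY}. Steps~1 and~2 replace the decomposition of
$\Lam^2\g$ and the results quoted there from~\cite{NW}.

\begin{Thm}\label{cocycles}
Let $\kappa$ be derivation invariant. Choose derivations $D_1,\dots,D_t$ for
which the classes $[\kappa_{D_i}]$ are a basis of $H^2(\fk)$, and
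$S_1,\dots,S_m\in\End(\fk)$ for which the $\kappa_{S_j}$ are a basis of the
invariant supersymmetric forms. Then every $M$-valued $2$-cocycle $\omega$
of $\g$ differs by a coboundary from a sum \eqref{normal}, with linear maps
$f_i$ and Hochschild maps $F_j$.
\end{Thm}

\begin{proof}
A bilinear map $\omega$ on $\g$ is the same as a family of bilinear maps
\[ \omega_{a,b}(x,y):=(-1)^{|x||b|}\omega(a\ot x,b\ot y) \]
on $\fk$, depending bilinearly on $a,b\in A$. In these terms, \eqref{skew}
and \eqref{closed} become
\begin{align}
\omega_{a,b}(x,y)&=-(-1)^{|a||b|+|x||y|}\omega_{b,a}(y,x),\label{C1}\\
\omega_{ab,c}([x,y],z)&=\omega_{a,bc}(x,[y,z])
 -(-1)^{|a||b|+|x||y|}\omega_{b,ac}(y,[x,z]).\label{C2}
\end{align}
In \eqref{C2} we have cancelled the common factor
$(-1)^{|x||b|+|x||c|+|y||c|}$. An $M$-valued bilinear map on $\fk$ takes its
values in a finite dimensional subspace, so it can be treated coordinate by
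coordinate.

\smallskip\noindent\textbf{Step 1.}
For $a=b=1$, equation \eqref{C2} says that $\omega_{1,c}$ satisfies
\eqref{closed}. Each of its coordinates is therefore of the form $\kappa_D$
for a derivation $D$. By derivation invariance, $\omega_{1,c}$ is a
$2$-cocycle of $\fk$. Since $A$ is supercommutative, the family
\[ \eta_{a,b}:=\omega_{1,ab} \]
satisfies \eqref{C1} and \eqref{C2}, and so defines a $2$-cocycle $\eta$ of
$\g$. Complete the $\kappa_{D_i}$ by coboundaries $\ell_k([\cdot,\cdot])$ to
a basis of the $\F$-valued $2$-cocycles of $\fk$, and expand
\[ \omega_{1,c}=\sum_i f_i(c)\kappa_{D_i}
   +\sum_k g_k(c)\ell_k([\cdot,\cdot]) \]
with linear maps $f_i,g_k\colon A\to M$. Then
$\eta=\sum_i\eta_{f_i,D_i}+h([\cdot,\cdot])$, where
$h(c\ot z):=\sum_k g_k(c)\ell_k(z)$.

\smallskip\noindent\textbf{Step 2.}
The cocycle $\xi:=\omega-\eta$ satisfies $\xi_{1,c}=0$ for all $c$. Hence
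\eqref{C2} with $b=1$ says that every $\xi_{a,c}$ is invariant.

\smallskip\noindent\textbf{Step 3.}
An invariant bilinear map $\beta$ on $\fk$ is supersymmetric, because $\fk$
is perfect and
\[ \beta([x,y],z)=\beta(x,[y,z])=-(-1)^{|y||z|}\beta([x,z],y)
   =(-1)^{(|x|+|y|)|z|}\beta(z,[x,y]). \]
Thus $\xi_{a,b}=\sum_jF_j(a,b)\kappa_{S_j}$ with bilinear maps $F_j$. By
supersymmetry, \eqref{C1} gives $\xi_{a,b}=-(-1)^{|a||b|}\xi_{b,a}$. By
invariance, \eqref{C2} gives
\[ \xi_{ab,c}=\xi_{a,bc}+(-1)^{|a||b|}\xi_{b,ac} \]
on all pairs $([x,y],z)$, hence on $\fk\times\fk$. Comparing coefficients,
we see that the $F_j$ are Hochschild maps, and $\xi=\sum_j\xi_{F_j,S_j}$.
\end{proof}

\subsection{Adapted splittings}

An even linear section of a central extension $q\colon\hg\to\g$ identifies
$\hg$ with $\g\oplus M$, endowed with the bracket
\[ [u+m,v+m']_\omega=[u,v]+\omega(u,v) \]
for an even $2$-cocycle $\omega$. We then write $\hg=\g\oplus_\omega M$.
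Changing the section amounts to adding an even coboundary to $\omega$.

\begin{deft}
An even $2$-cocycle $\omega$ of $\g$ is \emph{adapted} if
\[ a\ot\fk\sub[a\ot\fk,1\ot\fk]_\omega
   \quad\text{for all homogeneous }a\in A. \]
\end{deft}

\begin{lem}\label{adapted}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] Every central extension of $\g$ has a section whose cocycle is
adapted.
\item[\rm(ii)] Every even $2$-cocycle in normal form is adapted.
\item[\rm(iii)] Let $\omega$ be adapted, $U$ an ideal of
$\hg=\g\oplus_\omega M$, and $B\sub A$ a graded subspace. If
$B\ot\fk\sub q(U)$, then $B\ot\fk\sub U$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write each element $z$ of a homogeneous basis of $\fk$ as
$\sum_k[x_k,y_k]$ with $|x_k|+|y_k|=|z|$. Given an even section $\tau$,
define another one by
\[ \sigma(a\ot z):=\sum_k[\tau(a\ot x_k),\tau(1\ot y_k)]. \]
As $\sigma-\tau$ has central values, we may replace $\tau$ by $\sigma$ on
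the right. So the cocycle of $\sigma$ is adapted.

(ii) Consider the linear map
\[ \Phi\colon\fk\ot\fk\to\fk\oplus\F^t,\qquad
 x\ot y\mapsto\big([x,y],\kappa_{D_1}(x,y),\dots,\kappa_{D_t}(x,y)\big). \]
If a functional $(\ell,c_1,\dots,c_t)$ vanishes on its image, then
$\sum_ic_i\kappa_{D_i}=-\ell([\cdot,\cdot])$. Hence all $c_i$ are zero, and
then $\ell=0$ because $\fk$ is perfect. So $\Phi$ is surjective. For
$z\in\fk$, write $(z,0)=\Phi(\sum_kx_k\ot y_k)$. Since $F_j(a,1)=0$, we get
\[ \sum_k[a\ot x_k,1\ot y_k]_\omega
   =a\ot z+\sum_if_i(a)\sum_k\kappa_{D_i}(x_k,y_k)=a\ot z. \]

(iii) We have
$B\ot\fk\sub[B\ot\fk,1\ot\fk]_\omega\sub[U+M,\hg]_\omega\sub U$.
\end{proof}

\section{Projective unitary representations}\label{sec:rep}

We return to the ground field $\R$ and apply Lemma~\ref{key} twice. In the
first application the required brackets vanish because of a relation in $A$,
in the second because of a relation in $\fk$.

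\subsection{Compact Lie algebras}

Let $\fk$ be a compact simple Lie algebra with Killing form $\kappa$, and let
$\g=\Lam_s\ot\fk$. All derivations of $\fk$ are inner, $H^2(\fk)=\{0\}$, and
$\kappa$ spans the invariant symmetric forms. By Theorem~\ref{cocycles},
every $2$-cocycle of $\g$ is of the form $\xi_{F,\id}+h([\cdot,\cdot])$. If
the cocycle is even, we may replace $F$ and $h$ by their even components.
The following theorem, which is the reduction in \cite[Thm.~4.5]{NY},
therefore covers all central extensions of $\g$. Recall that a
\emph{Clifford--Lie superalgebra} is one whose even part is central.

\begin{Thm}\label{even}
Let $\hg=\g\oplus_\omega M$, where $\omega=\xi_{F,\id}$ for an even
Hochschild map $F$. Put
\[ R:=\operatorname{span}F(\Lam_s,\Lam_s^{\geq3})\quad\text{and}\quad
   I:=(\Lam_s^{\geq3}\ot\fk)\oplus R. \]
\begin{itemize}
\item[\rm(i)] The ideal $I$ is contained in $\fr(\hg)$. In particular, every
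unitary representation of $\hg$ factors through $\hg/I$.
\item[\rm(ii)] If $F$ has values in $M_0$, then
$\fn:=((\Lam_s^+\ot\fk)\oplus M)/I$ is a Clifford--Lie superalgebra and
$\hg/I\cong\fn\rtimes\fk$.
\end{itemize}
\end{Thm}

\begin{proof}
(i) Let $a,b,c\in\Lam_s^1$ and $x,y\in\fk$. The odd element
\[ [a\ot x,bc\ot y]=abc\ot[x,y] \]
commutes in $\g$ with $a\ot x$ and $bc\ot y$, since
$a\cdot abc=bc\cdot abc=0$. By Lemma~\ref{key}, the ideal $q(\fr(\hg))$
contains $\Lam_s^3\ot\fk$, hence also
$[\Lam_s^3\ot\fk,\g]=\Lam_s^{\geq3}\ot\fk$. Lemma~\ref{adapted}(ii),(iii)
now gives $\Lam_s^{\geq3}\ot\fk\sub\fr(\hg)$. For $d\in\Lam_s$,
$e\in\Lam_s^{\geq3}$ and $x\in\fk$ with $\kappa(x,x)\neq0$, it follows that
$\kappa(x,x)F(d,e)=[d\ot x,e\ot x]_\omega\in\fr(\hg)$. Thus
$R\sub\fr(\hg)$.

(ii) We have $F(\Lam_s^2,\Lam_s^1)\sub M_0\cap M_1=\{0\}$. For
$a,b\in\Lam_s^1$ and $c\in\Lam_s^{\geq2}$, we have
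$F(ab,c)=F(a,bc)-F(b,ac)\in R$. Hence
$[\Lam_s^2\ot\fk,\Lam_s^+\ot\fk]_\omega\sub I$, so that $\fn_0$ is central
in $\fn$. As $F(1,1)=0$, the image of $1\ot\fk$ in $\hg/I$ is a subalgebra
complementary to the ideal $\fn$.
\end{proof}

\begin{rem}
The hypothesis in (ii) is the sense in which the evenness of $F$ is used in
\cite[Prop.~4.2]{NY}. It is no restriction for representation theory,
because $M_1\sub\fr(\hg)$. For the irreducible unitary representations of
the resulting semidirect products, see \cite{CCTV} and
\cite[Appendix~A]{NY}.
\end{rem}

\subsection{Simple Lie superalgebras}

If $\fk$ is simple and $\fk_1\neq\{0\}$, then the non-zero ideal
$[\fk_1,\fk_1]\oplus\fk_1$ is all of $\fk$. So $\fk$ is perfect and
$\fk_0=[\fk_1,\fk_1]$. Our main theorem uses nothing else about $\fk$.

\begin{Thm}\label{main}
Let $\fk$ be a perfect real Lie superalgebra with $\fk_0=[\fk_1,\fk_1]$, for
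instance a simple one with $\fk_1\neq\{0\}$. For every central extension
$q\colon\hg\to\g=A\ot\fk$, the following assertions hold:
\begin{itemize}
\item[\rm(i)] $A^+\ot\fk\sub q(\fr(\hg))$.
\item[\rm(ii)] All unitary representations of $\hg$ factor through a central
extension of $(A/A^+)\ot\fk$ whose kernel is the image of $M=\ker q$.
\end{itemize}
In particular, every unitary, resp.\ projective unitary, representation of
$\Lam_s(\R)\ot\fk$ is the pullback of a unitary, resp.\ projective unitary,
representation of $\fk$.
\end{Thm}

\begin{proof}
(i) Consider the ideal $J:=q(\fr(\hg))$ of $\g$. For $a\in A_1$ and
$y\in\fk_1$, the odd element
\[ [a\ot y,1\ot y]=a\ot[y,y] \]
commutes with $a\ot y$ and $1\ot y$ by \eqref{cube}. By Lemma~\ref{key}, it
lies in $J$. The bracket is symmetric on $\fk_1$, so the squares $[y,y]$
span $[\fk_1,\fk_1]=\fk_0$. Hence $A_1\ot\fk_0\sub J$. As $\fk$ is perfect,
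we obtain in turn
\[ A_1\ot\fk_1=[A_1\ot\fk_0,1\ot\fk_1]\sub J\quad\text{and}\quad
   A^+\ot\fk=[A_1\ot\fk,\g]\sub J. \]

(ii) By Lemma~\ref{kernel}, all unitary representations of $\hg$ vanish on
the ideal $N:=\fr(\hg)\cap q^{-1}(A^+\ot\fk)$. By (i), we have
$q^{-1}(A^+\ot\fk)=N+M$. The kernel of the surjection
$\hg/N\to(A/A^+)\ot\fk$ is therefore the image of $M$, which is central.

The last assertion is (ii) for $A=\Lam_s$, with $M=\{0\}$, resp.\ with $M$
acting by scalars.
\end{proof}

It remains to derive the formula of \cite[Thm.~4.10]{NY} for the unitary
radical. This formula refers to a splitting $\hg=\g\oplus M$, which in
\cite{NY} is fixed by taking the cocycle in normal form. By
Lemma~\ref{adapted}(i),(ii), the following statement includes that choice
and applies to every finite dimensional central extension.

\begin{Thm}\label{radical}
Let $\fk$ be a finite dimensional simple real Lie superalgebra with
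$\fk_1\neq\{0\}$, let $\g=\Lam_s\ot\fk$, and let $\hg=\g\oplus_\omega M$ be a
finite dimensional central extension with $\omega$ adapted. Then
$\Lam_s^+\ot\fk\sub\urad(\hg)$. If $\hg$ is perfect and
$\urad(\hg)\neq\hg$, then
\[ \urad(\hg)=(\Lam_s^+\ot\fk)\oplus(M\cap\urad(\hg)). \]
\end{Thm}

\begin{proof}
Put $U:=\urad(\hg)$ and $\g^+:=\Lam_s^+\ot\fk$. Theorem~\ref{main}(i) gives
$\g^+\sub q(U)$, so $\g^+\sub U$ by Lemma~\ref{adapted}(iii). As
$\g/\g^+\cong\fk$ is simple, the ideal $q(U)$ is $\g$ or $\g^+$. In the
first case $\hg=U+M$, so that $[\hg,\hg]\sub U$. This is impossible if $\hg$
is perfect and $U\ne\hg$. In the second case $\g^+\sub U\sub\g^+\oplus M$,
which gives the formula.
\end{proof}

\begin{rem}
Neither proof requires any knowledge of $H^2(\fk)$. This is useful for
$\fk=\mathfrak{psu}(2|2;\C)$. The second cohomology of its complexification,
and hence its own, is three-dimensional \cite{IK}, whereas the case
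$\mathfrak{psu}(n|n;\C)$ is treated in \cite{NY} with a single outer
derivation. Theorems~\ref{main} and~\ref{radical} cover the additional
central extensions as well.
\end{rem}

\end{document}
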